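\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\bpr}{\textit{Proof}: }
\newcommand{\eprsk}{~$\blacksquare$\medskip}

\begin{document}
\title{Ioana's dichotomy for the linear $\SL_2(\Z)$-action on $\T^n$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
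\maketitle

\begin{abstract}
Let $\SL_2(\Z)$ act on $\T^n$, $n\geq 2$, through the irreducible representation of dimension $n$. Jolissaint and Valette, extending a theorem of Ioana, proved that an ergodic subrelation of the orbit relation is amenable or rigid. We give a short self-contained proof, valid in the presence of a $2$-cocycle. If rigidity fails, an invariant mean on the subrelation is obtained by averaging an explicit series over its classes. Neither disintegration of measures nor the theory of amenable actions is used. We also recover the application to maximal Haagerup subalgebras.
\end{abstract}

\section{INTRODUCTION}

Fix $n\geq 2$, and let $V$ be the $n$-dimensional space of real binary forms of degree $n-1$. Writing the variables as a row $Y=(Y_1,Y_2)$, we let $\SL_2(\R)$ act on $V$ by
\[
(gv)(Y)=v(Yg).
\]
The group $\Gamma=\SL_2(\Z)$ preserves the lattice $V_\Z$ of integral forms. Hence it acts by automorphisms on the torus $X=V/V_\Z\cong\T^n$, and preserves the Haar probability measure $\mu$. This is the \textit{linear action}. We denote its orbit equivalence relation by $\Ss_n$, and we put $A=L^\infty(X,\mu)$.

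For $n=2$, Burger \cite{Bu} showed that $(\Z^2\rtimes H,\Z^2)$ has the relative property (T) whenever $H\subset\Gamma$ is non-amenable. Answering a question of Gaboriau and Popa, Ioana (Theorem 0.1 in \cite{Io}) replaced subgroups by subrelations: an ergodic subrelation of $\Ss_2$ is amenable, or else rigid in the sense of Popa \cite{Po}. Ioana and Shalom \cite{IS} found the same dichotomy on some homogeneous spaces. Jolissaint and Valette then established it for every $\Ss_n$, allowing also a $2$-cocycle (Theorem 1.3 and Corollary 3.16 in \cite{JV}). Our purpose is to give a simpler proof of their result, which is the second sentence of the following statement.

\begin{Thm}\label{Main}
Let $n\geq 2$, let $\Rr$ be a Borel sub-equivalence relation of $\Ss_n$, and let $s$ be a Borel $2$-cocycle on $\Rr$; if the inclusion $A\subset L(\Rr,s)$ is not rigid, then $\Rr$ is amenable on some invariant set of positive measure. In particular, if $\Rr$ is ergodic, then either $\Rr$ is amenable or $A\subset L(\Rr,s)$ is rigid for every $s$.
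\end{Thm}

The proof in \cite{JV} runs through that of \cite{Io}. A rigidity criterion first provides measures on $X\times X$ that are almost invariant under the full group of $\Rr$. These are pushed to $X\times\PP^{n-1}(\R)$. A weak limit is shown to be invariant under a discontinuous skew-product action, and is disintegrated over $X$. One then needs the topological amenability of $\Gamma\curvearrowright\PP^{n-1}(\R)$, which is derived in \cite{JV} from an equivariant homeomorphism between $\PP^{n-1}(\C)$ and a symmetric power of $\PP^1(\C)$. Finally, amenability is transferred from that action to $\Rr$. The proof in \cite{IS} also takes a weak limit and disintegrates it, and goes on with the theory of algebraic actions on spaces of measures.

We work on the classes of $\Rr$ from the start. Given $x\in X$ and a complex linear factor of a form $v\neq0$, represented by a unit vector $w\in\C^2$, we give each point $\gamma x$ of the $\Rr$-class of $x$ the weight
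\[
\big(r|\gamma w|+|\gamma w^\perp|\big)^{-5}.
\]
A computation with $2\times 2$ matrices shows that moving $(x,v)$ along $\Rr$ essentially just rescales the parameter $r$. So, after averaging over $r$ and over the factors of $v$, we have almost invariant probability measures on the classes. The estimate is uniform in $(x,v)$. We may therefore integrate it against a finitely additive measure, and such a measure is read off directly from the definition of rigidity. None of the intermediate steps listed above is then needed. The only tools are the spectral theorem, the fundamental theorem of algebra, limits along ultrafilters and the duality between $L^1$ and $L^\infty$.

Several ideas are borrowed. Taking the spectral measure of a bimodule and linearizing near the diagonal is Ioana's strategy \cite{Io}. Discarding the mass on the diagonal, and doing without ergodicity, come from \cite{IS}. Factoring $v$ over $\C$ is the idea of \cite{JV}. Means were brought into the study of the relative property (T) by Shalom \cite{Sh}; see also Cornulier and Tessera \cite{CT}. Our weights are a matrix form of a known device for proving boundary amenability, namely averaging Poincar\'e series along geodesic rays; see Kaimanovich \cite{Ka}. What we add is to sum the series over a class of $\Rr$ and to pair it directly with the mean.

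The dichotomy is used in \cite{JV} to study $N_n=A\rtimes G_n=L(\widehat X\rtimes G_n)$, where $\widehat X\cong\Z^n$ is the character group, and $G_n$ is $\SL_2(\Z)$ or $\PSL_2(\Z)$ according as $n$ is even or odd. For completeness we deduce that application too (Theorem 1.5 in \cite{JV}; for $n=2$, part (2) is due to Jiang and Skalski \cite{JS}).

\begin{Cor}\label{Haag}
Let $n\geq 2$.
\begin{enumerate}
\item[(1)] If a subfactor $Q$ of $N_n$ contains $A$ and has the Haagerup property, then it is hyperfinite.
\item[(2)] Suppose that $n$ is even, and that $H\subset\Gamma$ is a maximal amenable subgroup with a hyperbolic element. Then $A\rtimes H$ is maximal among the von Neumann subalgebras of $N_n$ with the Haagerup property.
\item[(3)] Suppose that $n$ is odd. Then no $Q$ as in (1) equals $L(K)$ for a subgroup $K$ of $\widehat X\rtimes G_n$.
\end{enumerate}
\end{Cor}

Section 2 contains the whole proof of Theorem \ref{Main}. Corollary \ref{Haag} is proved in Section 3.

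\section{IOANA'S DICHOTOMY}

\subsection{AMENABILITY AND RIGIDITY}

We fix $\Rr\subset\Ss_n$ and write $[x]$ for the $\Rr$-class of $x$. For $g\in\Gamma$, put
\[
E_g=\{x\in X\colon gx\in[x]\}.
\]
We denote by $B(Z)$ the bounded Borel functions on a Borel space $Z$. If $\Gamma$ acts on $Z$, we set $gf=f\circ g^{-1}$; on products, $\Gamma$ acts diagonally. Functions on $X$ are viewed as functions on $\Rr$ through the first variable.

A \textit{partial transformation} of $\Rr$ is a Borel bijection $\phi$ between Borel subsets of $X$ with $\phi(x)\in[x]$. For $F\in B(\Rr)$ we set $F^\phi(x,y)=F(\phi^{-1}x,y)$ if $x$ is in the range of $\phi$, and $F^\phi(x,y)=0$ otherwise. This defines in particular $f^\phi$ for $f\in B(X)$. When $\phi=g|_{E_g}$ we write $F^g$.

\begin{Def}
(\cite{CFW}) The relation $\Rr$ is \textit{amenable} if it has an invariant mean, that is, a positive unital linear map $P:L^\infty(\Rr)\to L^\infty(X)$ such that $P(F^\phi)=P(F)^\phi$ for every partial transformation $\phi$.
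\end{Def}

By the main theorem of \cite{CFW}, this is equivalent to hyperfiniteness.

Let $M=L(\Rr,s)$ be the Feldman--Moore algebra \cite{FM}. We use only two features of its construction. First, $M$ contains $A$, and its trace $\tau$ restricts to $\mu$. Second, the partial transformation $g|_{E_g}$ is implemented by a partial isometry $u_g\in M$:
\begin{equation}\label{ug}
u_g^*u_g=1_{E_g},\qquad u_gu_g^*=1_{gE_g},\qquad u_gf=(gf)u_g\quad(f\in A).
\end{equation}
The cocycle does not appear in these relations, and it will play no further role.

A vector $\xi$ in a Hilbert $M$-bimodule is \textit{tracial} if $\la y\xi,\xi\rg=\la\xi y,\xi\rg=\tau(y)$ for all $y\in M$. It is \textit{$A$-central} if $f\xi=\xi f$ for all $f\in A$. We take Popa's notion of rigidity in the form used in \cite{Io} and \cite{JV}.

\begin{Def}\label{Rigid}
The inclusion $A\subset M$ is \textit{rigid} if to each $\eps>0$ there correspond $y_1,\dots,y_k\in M$ and $\delta>0$ with the following property: in any Hilbert $M$-bimodule, a tracial vector $\xi$ with $\max_j\|y_j\xi-\xi y_j\|\leq\delta$ lies within $\eps$ of an $A$-central vector.
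\end{Def}

\subsection{PROBABILITY MEASURES ON THE CLASSES}

\begin{Lem}\label{Weights}
For $N\geq1$, $x\in X$ and $v\in V\setminus\{0\}$, there are probability measures $m_N(x,v)$ on $[x]$, depending on $(x,v)$ in a Borel way, such that
\[
\|m_N(gx,gv)-m_N(x,v)\|_1\leq \frac{c(g)}{N}\qquad(g\in\Gamma,\ x\in E_g,\ v\neq0),
\]
where $c(g)$ depends only on $g$.
\end{Lem}

\bpr Let $z\subset\C^2$ be a complex line, and let $(w,w^\perp)$ be an orthonormal basis of $\C^2$ with $w\in z$. For $r>0$ and $\gamma\in\Gamma$, the number
\[
d_r(\gamma,z)=r|\gamma w|+|\gamma w^\perp|
\]
does not depend on the choice of this basis. It is at least $\min(r,1)\|\gamma\|$, where $\|\gamma\|$ is the operator norm. Since $\Gamma\subset\Z^4\setminus\{0\}$, the series $\sum_\gamma\|\gamma\|^{-5}$ converges. So we may define $q_r(x,z)$ as the probability measure on $[x]$ proportional to
\begin{equation}\label{series}
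\sum_{\gamma\,:\,x\in E_\gamma}d_r(\gamma,z)^{-5}\,\delta_{\gamma x}.
\end{equation}

Fix $g\in\Gamma$. Put $C=\|g\|=\|g^{-1}\|$ and $a=|gw|\in[1/C,C]$. As $\det g=1$, the Gram--Schmidt process gives an orthonormal basis $(w_1,w_1^\perp)$ with
\[
gw=aw_1,\qquad gw^\perp=bw_1+a^{-1}w_1^\perp,\qquad |b|\leq C.
\]
For every $\gamma\in\Gamma$ we then have
\begin{align*}
d_r(\gamma g,z)&=ra|\gamma w_1|+|b\gamma w_1+a^{-1}\gamma w_1^\perp|,\\
a^{-1}d_{a^2r}(\gamma,gz)&=ra|\gamma w_1|+|a^{-1}\gamma w_1^\perp|.
\end{align*}
These two numbers differ by at most $C|\gamma w_1|$, and both are at least $r|\gamma w_1|/C$. Hence each is at most $1+C^2/r$ times the other.

Now let $x\in E_g$. Then $gx\in E_\gamma$ if and only if $x\in E_{\gamma g}$. So the substitution $\gamma\mapsto\gamma g$ matches the terms of the series (\ref{series}) at $gx$ with its terms at $x$. The constant $a^{-1}$ disappears on normalizing, and each of the measures $q_r(x,z)$ and $q_{a^2r}(gx,gz)$ is at most $(1+C^2/r)^{10}$ times the other. Thus, for $r\geq1$,
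\begin{equation}\label{rescale}
\|q_{a^2r}(gx,gz)-q_r(x,z)\|_1\leq(1+C^2/r)^{10}-1\leq (1+C^2)^{10}/r.
\end{equation}
Set
\[
\bar q_N(x,z)=\frac1N\int_1^{e^N}q_r(x,z)\,\frac{dr}{r}.
\]
The symmetric difference of $[1,e^N]$ and $[a^2,a^2e^N]$ has measure at most $4\log C$ for $dr/r$. Integrating (\ref{rescale}), we get
\[
\|\bar q_N(gx,gz)-\bar q_N(x,z)\|_1\leq c(g)/N,\qquad c(g)=(1+C^2)^{10}+4\log C.
\]

Finally, factor $v$ over $\C$ as $v(Y)=\prod_{k=1}^{n-1}(Yv_k)$, with non-zero columns $v_k\in\C^2$. The lines $z_k=\C v_k$ are determined by $v$ up to order, and those of $gv$ are the $gz_k$. Hence
\[
m_N(x,v)=\frac1{n-1}\sum_{k=1}^{n-1}\bar q_N(x,z_k)
\]
satisfies the required inequality. It is Borel in $(x,v)$, because (\ref{series}) is Borel in $(r,x,z)$ and the roots of a polynomial can be listed in a Borel way.
\eprsk

\subsection{FROM BIMODULES TO MEANS}

Write $X^\times=X\setminus\{0\}$.

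\begin{Prop}\label{Mean}
If $A\subset M$ is not rigid, then there is a non-zero positive linear functional $\omega$ on $B(X\times X^\times)$ such that:
\begin{enumerate}
\item[(a)] $\omega(f\otimes1)\leq\int f\,d\mu$ for every $f\geq0$ in $B(X)$;
\item[(b)] $\omega(F)=0$ if $F$ vanishes on $X\times(W\setminus\{0\})$ for some neighbourhood $W$ of $0$;
\item[(c)] $\omega(gF)=\omega(F)$ if $g\in\Gamma$ and $F$ vanishes outside $E_g\times X^\times$.
\end{enumerate}
\end{Prop}

\bpr Negating Definition \ref{Rigid}, we find $\eps>0$ and a net of bimodules $\HH_i$ with tracial vectors $\xi_i$, such that $\|y\xi_i-\xi_iy\|\to0$ for all $y\in M$, and $\xi_i$ is at distance more than $\eps$ from the $A$-central vectors.

For characters $\chi,\psi\in\widehat X\subset A$, consider the operator $\eta\mapsto\chi\psi\eta\psi^*$ on $\HH_i$. These operators form a unitary representation of $\widehat X\times\widehat X$. By the spectral theorem, it has a Borel functional calculus $\pi_i$, defined on $B(X\times X)$, with
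\[
\pi_i(\chi\otimes\psi)\eta=\chi\psi\eta\psi^*.
\]
The two actions of $A$ are normal and the characters generate $A$. Therefore $\pi_i(f\otimes1)$ is left multiplication by $f$ for all $f\in B(X)$, and $\pi_i(1_{X\times\{0\}})$ is the projection onto the $A$-central vectors. Taking the limit along a cofinal ultrafilter, we define a state on $B(X\times X)$ by
\[
\omega_0(F)=\lim_i\la\pi_i(F)\xi_i,\xi_i\rg .
\]
Let $\omega$ be its restriction to the functions vanishing on $X\times\{0\}$. It is non-zero, since $\omega_0(1_{X\times X^\times})\geq\eps^2$.

Property (a) holds because $\omega_0(f\otimes1)=\tau(f)$. Next, $\omega_0(1\otimes\psi)=1$ for every character $\psi$, so $\omega_0(1\otimes f)=f(0)$ for every $f\in C(X)$. Choosing $f\geq0$ with $f(0)=0$ and $f=1$ outside $W$, we obtain (b).

For (c), put $u=u_g$, $e=1_{E_g}$, $e'=1_{gE_g}$, and let $T\eta=u\eta u^*$ on $\HH_i$. By (\ref{ug}), the identity $T\pi_i(F)=\pi_i(gF)T$ holds for $F=\chi\otimes\psi$. An operator that intertwines two unitary representations also intertwines their spectral measures, so it holds for all $F\in B(X\times X)$. Consequently
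\[
\la\pi_i(gF)T\xi_i,T\xi_i\rg=\la\pi_i(F)\xi_i,T^*T\xi_i\rg=\la\pi_i(F)\xi_i,e\xi_ie\rg .
\]
Since $\xi_i$ asymptotically commutes with $u^*$ and $e$, we have $\|T\xi_i-e'\xi_i\|\to0$ and $\|e\xi_ie-e\xi_i\|\to0$. In the limit we get
\[
\omega_0\big((e'\otimes1)\,gF\big)=\omega_0\big((e\otimes1)F\big),
\]
which gives (c).
\eprsk

\subsection{PROOF OF THEOREM \ref{Main}}

Assume that $A\subset M$ is not rigid, and take $\omega$ as in Proposition \ref{Mean}. Let $\ell(t)\in V$ be the lift of $t\in X$ whose coefficients lie in $[-\frac12,\frac12)$. For $F\in B(\Rr)$, define $\Phi_NF\in B(X\times X^\times)$ by
\[
\Phi_NF(x,t)=\sum_{y\in[x]}F(x,y)\;m_N(x,\ell(t))(\{y\}),
\]
and set, along a free ultrafilter,
\[
\sigma(F)=\lim_N\omega(\Phi_NF).
\]
Then $\sigma$ is a positive linear functional on $B(\Rr)$, and $\sigma(f)=\omega(f\otimes1)$ for $f\in B(X)$.

Let $g\in\Gamma$, and suppose that $F(x,y)=0$ for $x\notin E_g$. There is a neighbourhood $W$ of $0$ on which $\ell(gt)=g\ell(t)$. For $x\in E_g$ and $t\in W\setminus\{0\}$, Lemma \ref{Weights} gives
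\[
|\Phi_N(F^g)(gx,gt)-\Phi_NF(x,t)|\leq c(g)\|F\|_\infty/N.
\]
For $x\notin E_g$ both terms vanish. So $\Phi_N(F^g)-g(\Phi_NF)$ tends to $0$ uniformly on $X\times(gW\setminus\{0\})$. By (b) and (c),
\begin{equation}\label{inv}
\sigma(F^g)=\sigma(F).
\end{equation}

It remains to rewrite $\sigma$ as an invariant mean. By (a), we have $|\sigma(fF)|\leq\|F\|_\infty\int|f|\,d\mu$ for $f\in B(X)$ and $F\in B(\Rr)$. Hence there is a unique $P(F)\in L^\infty(X)$ such that
\[
\sigma(fF)=\int fP(F)\,d\mu\qquad(f\in B(X)).
\]
The map $P$ is positive and $B(X)$-linear. In particular it kills the functions supported over a null subset of $X$, so it is defined on $L^\infty(\Rr)$. If $F$ vanishes for $x\notin E_g$, then (\ref{inv}) applied to $fF$ gives
\[
\int(gf)P(F^g)\,d\mu=\int fP(F)\,d\mu\qquad(f\in B(X)),
\]
that is, $P(F^g)=P(F)^g$. The domain of an arbitrary partial transformation $\phi$ is a countable disjoint union of Borel sets $D_g\subset E_g$ with $\phi=g$ on $D_g$. Applying the last identity to each $1_{D_g}F$ and using $B(X)$-linearity, we get $P(F^\phi)=P(F)^\phi$ for all $F$.

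Taking $F=1$ shows that $h=P(1)$ is $\Rr$-invariant. It is non-zero, as $\int h\,d\mu=\omega(1)>0$. Thus $h^{-1}P$ is an invariant mean for the restriction of $\Rr$ to the invariant set $\{h>0\}$. If $\Rr$ is ergodic, this set is conull.
\eprsk

\begin{Rem}\upshape
The same argument yields the measure-theoretic form of the dichotomy, Theorem 3.15 in \cite{JV}. There $\Rr$ is ergodic, and one is given probability measures $\nu_k$ on $X\times X$ that vanish on the diagonal and satisfy
\[
\nu_k(f_1\otimes f_2)\to\int f_1f_2\,d\mu,\qquad \nu_k(F\circ(\theta\times\theta))-\nu_k(F)\to0
\]
for all bounded Borel $f_1,f_2,F$ and all $\theta$ in the full group. The assertion is that $\Rr$ is amenable. An ultrafilter limit of the $\nu_k$ gives no mass to $D\times(X\setminus D)$, for any Borel set $D$. Let $\omega$ be its image under $(x,y)\mapsto(x,x-y)$. Then (a) is clear. We get (b) by cutting $X$ into finitely many small pieces $D$. We get (c) by taking $D=E_g$ and extending $g|_{E_g}$ to an element $\theta$ of the full group. The proof above used nothing about $\omega$ except that it is non-zero, positive and satisfies (a)--(c).
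\end{Rem}

\section{VON NEUMANN ALGEBRAIC APPLICATIONS}

A non-trivial element of $G_n$ fixes only a proper closed subgroup of $X$, which is a null set. So the action is essentially free, $N_n=L(\Ss_n)$, and $A$ is maximal abelian in $N_n$. By a theorem of Dye \cite{Dye}, every subfactor between $A$ and $N_n$ is $L(\Rr)$ for an ergodic $\Rr\subset\Ss_n$. Note also that if $\gamma\in\Gamma$ has eigenvalues $\lambda^{\pm1}$ on $\C^2$, then its eigenvalues on $V$ are $\lambda^{n-1-2j}$, $0\leq j\leq n-1$.

\medskip
\emph{Proof of Corollary \ref{Haag}:} (1) Write $Q=L(\Rr)$. The Haagerup property provides normal, subunital, subtracial completely positive maps $\varphi_k$ on $Q$ that are compact on $L^2(Q)$ and tend to the identity pointwise in $\|\cdot\|_2$. If $A\subset Q$ were rigid, the convergence would be uniform on the unit ball of $A$ (Proposition 4.1 in \cite{Po}; see Section 1.3 of \cite{Io} for the equivalence of the definitions). This is impossible, because $\|\varphi_k(\chi)\|_2\to0$ as $\chi\to\infty$ in $\widehat X$. By Theorem \ref{Main}, $\Rr$ is amenable, and $Q$ is hyperfinite by \cite{CFW}.

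(2) Let $\gamma_0\in H$ be hyperbolic. As $n$ is even, none of its eigenvalues on $V$ is a root of unity, so it acts ergodically on $X$. The algebra $A\rtimes H$ is amenable, hence has the Haagerup property. Let $Q\supset A\rtimes H$ have this property too. The centre of $Q$ consists of $\gamma_0$-invariant elements of $A$, so $Q$ is a factor. By the proof of (1), $Q=L(\Rr)$ where $\Rr$ has an invariant mean $P$. At this point \cite{JV} quotes Boutonnet and Carderi \cite{BC}; their idea of using invariant measures on the boundary takes only a few lines here.

Fix $z_0\in\PP^1(\R)$. For $f\in C(\PP^1(\R))$, freeness allows us to define $\tilde f\in L^\infty(\Rr)$ by $\tilde f(\gamma y,y)=f(\gamma z_0)$. For $g\in\Gamma$, the formula
\[
\eta_g(f)=\int_{E_g}P(\tilde f)\,d\mu
\]
defines a measure $\eta_g\leq\eta_1$ on $\PP^1(\R)$, of mass $\mu(E_g)$. Since $gE_g=E_{g^{-1}}$ and $(\tilde f)^g=1_{gE_g}\widetilde{gf}$, invariance of $P$ gives $g_*\eta_g=\eta_{g^{-1}}$. For $g\in H$ the set $E_g$ is conull. Hence $\eta_1$ is $\gamma_0$-invariant, and so it is carried by the pair $Z$ of fixed points of $\gamma_0$.

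If $\mu(E_g)>0$, it follows that $gZ$ meets $Z$. The points of $Z$ are conjugate quadratic irrationals, so $gZ=Z$. In particular, the stabilizer of $Z$ in $\Gamma$ contains $H$. Being solvable, it equals $H$. Thus $E_g$ is null for $g\notin H$, and $Q=A\rtimes H$.

(3) If $Q=L(K)$, then $K$ contains $\widehat X$, so $K=\widehat X\rtimes H$ for some $H\subset\PSL_2(\Z)$. By (1), $H$ is amenable, hence has a cyclic subgroup of finite index. As $n$ is odd, a generator of this subgroup has the eigenvalue $1$ on $V$. Since it acts by an integral matrix, it fixes a non-trivial character. The sum over the finite $H$-orbit of that character is a non-scalar central element of $Q$, a contradiction.
\eprsk

\begin{thebibliography}{99}
\bibitem{BC} R. Boutonnet and A. Carderi, \textit{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. 25 (2015).
\bibitem{Bu} M. Burger, \textit{Kazhdan constants for $\SL(3,\Z)$}, J. Reine Angew. Math. 413 (1991).
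\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \textit{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.
\bibitem{CT} Y. Cornulier and R. Tessera, \textit{A characterization of relative Kazhdan property T for semidirect products with abelian groups}, Ergodic Theory Dynam. Systems 31 (2011); arXiv:0911.3371.
\bibitem{Dye} H. A. Dye, \textit{On groups of measure preserving transformations II}, Amer. J. Math. 85 (1963).
\bibitem{FM} J. Feldman and C. C. Moore, \textit{Ergodic equivalence relations, cohomology, and von Neumann algebras II}, Trans. Amer. Math. Soc. 234 (1977), 325--359.
\bibitem{Io} A. Ioana, \textit{Relative property (T) for the subequivalence relations induced by the action of $\SL_2(\Z)$ on $\T^2$}, Adv. Math. 224 (2010); arXiv:0901.1874.
\bibitem{IS} A. Ioana and Y. Shalom, \textit{Rigidity for equivalence relations on homogeneous spaces}, Groups Geom. Dyn. 7 (2013); arXiv:1010.3778.
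\bibitem{JS} Y. Jiang and A. Skalski, \textit{Maximal subgroups and von Neumann subalgebras with the Haagerup property}, arXiv:1903.08190.
\bibitem{JV} P. Jolissaint and A. Valette, \textit{The linear $\SL_2(\Z)$-action on $\T^n$: ergodic and von Neumann algebraic aspects}, arXiv:2311.02683.
\bibitem{Ka} V. A. Kaimanovich, \textit{Boundary amenability of hyperbolic spaces}, in Discrete Geometric Analysis, Contemp. Math. 347 (2004); arXiv:math/0402353.
\bibitem{Po} S. Popa, \textit{On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. 163 (2006).
\bibitem{Sh} Y. Shalom, \textit{Invariant measures for algebraic actions, Zariski dense subgroups and Kazhdan's property (T)}, Trans. Amer. Math. Soc. 351 (1999).
\end{thebibliography}

\end{document}
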